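\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{cite}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\indeg}{indeg}
\DeclareMathOperator{\outdeg}{outdeg}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\title{\bf Spectra of equilateral quantum graphs\\ without symmetry assumptions}
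\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study magnetic Schr\"odinger operators with $\delta$-couplings on locally
finite equilateral graphs, for an arbitrary orientation and an arbitrary common
edge potential. The operator is described up to unitary equivalence on the whole
real line. Between consecutive Dirichlet eigenvalues of an edge it reduces to a
bounded solution of an operator equation on the vertices, which replaces the
inversion of the Hill discriminant. For the Dirichlet eigenvalues themselves we
compute the multiplicities and give geometric criteria for membership in the
spectrum and in the essential spectrum. As an application we find the spectral
gaps that are common to all graphs.
\end{abstract}

\section{Introduction}

A quantum graph is called equilateral if all its edges have the same length and
carry the same potential $U$. The spectral theory of such graphs is closely tied
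to that of the discrete magnetic Laplacian $\Delta$ on the vertices. For free
operators this was established by von Below \cite{vB} and Cattaneo \cite{Cat}.
Pankrashkin \cite[Theorem~5]{P06} included potentials, magnetic fields and
$\delta$-couplings. He showed that, outside the Dirichlet spectrum
$\{\mu_0<\mu_1<\dots\}$ of an edge, the Schr\"odinger operator $\Lambda$ has the
spectrum $\eta^{-1}\big(\sigma(2\Delta)\big)$, where $\eta$ is a Hill
discriminant. The correspondence was extended to all spectral types in
\cite{BGP08}. Building on \cite{ABMN}, it was strengthened in \cite{P12,P13} to a
unitary equivalence on each interval $(\mu_{k-1},\mu_k)$. Free operators on graphs
of unbounded degree were treated in \cite{LP}.

These results have two limitations. First, they need a Weyl function of the form
$(\Delta-m(z))/n(z)$ with scalar $m$ and $n$. In \cite{P06} this is ensured by
taking the coupling constants proportional to the degrees and by assuming that $U$
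is even or that indegrees equal outdegrees. Second, they exclude the points
$\mu_k$, whose analysis in general is described in \cite{P06} as very difficult.
It has been carried out for free operators \cite{Cat,LlP} and for special graphs,
such as the square lattice \cite{BGP07}. Eigenvalues of periodic trees, with edges
that need not be identical, are studied in the recent paper \cite{BL}.

In the present paper we remove both limitations. The graph is any connected
locally finite oriented graph, the real potential $U\in L^2$ and the magnetic
fluxes are arbitrary, and the coupling constants satisfy only
$\alpha(v)=O(\deg v)$. Let $p$, $q$ and $A$ be the operators of multiplication by
$\outdeg v/\deg v$, $\indeg v/\deg v$ and $\alpha(v)/\deg v$, and let $c$, $s$ be
the fundamental solutions on an edge. We show that the equation
\[
p\,c(1;Z)+q\,s'(1;Z)+A\,s(1;Z)=\Delta
\]
has, for each $k$, a bounded solution $Z_k$ with spectrum in $[\mu_{k-1},\mu_k]$
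such that
\[
\Lambda\simeq\bigoplus_{k\ge0}G_k^{-1/2}Z_kG_k^{1/2}\ \oplus\
\bigoplus_{k\ge0}\mu_k\,\mathrm{id}_{n(\mu_k)}
\]
(theorem~\ref{thm-main}). Here $\simeq$ denotes unitary equivalence and $G_k\ge0$
is an explicit contour integral. Under the assumptions of \cite{P06} the equation
reads $\eta(Z)=2\Delta$. In general its coefficients do not commute, and $Z_k$ is
no longer a function of $\Delta$. We also show that the dependence on $p$ is
unavoidable for every non-even $U$, and that $Z_k$ need not be similar to a
self-adjoint operator.

The points $\mu_k$ are treated in theorem~\ref{thm-dir}. It expresses the
multiplicity $n(\mu_k)$ through the cycles and the transient subtrees of the
graph, and it decides whether $\mu_k$ lies in $\sigma(\Lambda)$ and in
$\sigma_{\rm ess}(\Lambda)$. Under the assumptions of \cite{P06} the answer is
short: \emph{every} $\mu_k$ lies in the spectrum, unless the graph is a line or is
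finite with at most one cycle.

The operators $Z_k$ come from an abstract result on Weyl functions
(theorem~\ref{thm-root}). Its closest relative is the theorem of Virozub and
Matsaev \cite{VM} on operator roots of self-adjoint analytic functions; see also
\cite{Mar,LMM}. That theorem requires invertibility at the ends of the interval,
which fails here in the most common situations, for example for even $U$ on
$\ZZ^n$ without magnetic field. We need no such condition. The idea of obtaining a
root from an invariant maximal non-negative subspace is taken from the work of
Krein and Langer on polynomial pencils \cite{KL,Lan}. The description of Dirichlet
eigenfunctions by flows goes back to Cattaneo \cite{Cat}.

\section{Schr\"odinger operators on oriented graphs}\label{sec-def}

Let $\Gamma=(V,E)$ be a connected oriented graph, with loops and multiple edges
allowed. An edge $e$ goes from $\imath(e)$ to $\tau(e)$. We assume that
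$\deg v=\indeg v+\outdeg v$ is finite and positive at each vertex, but not that it
is bounded. Connectedness, cycles and trees are understood without regard to
orientation.

Let $l^2(\Gamma)$ be the space of functions on $V$ with
$\|h\|^2=\sum_v\deg v\,|h(v)|^2<\infty$, and let $l^2(E)$ be the unweighted space
on the edges. Scalar products are antilinear in the first argument. Given fluxes
$\beta(e)\in\RR$, define $\partial_0,\partial_1:l^2(\Gamma)\to l^2(E)$ by
\[
\partial_0h(e)=h\big(\imath(e)\big),\qquad
\partial_1h(e)=e^{-i\beta(e)}h\big(\tau(e)\big).
\]
Their adjoints are
\[
\partial_0^*u(v)=\frac1{\deg v}\sum_{\imath(e)=v}u(e),\qquad
\partial_1^*u(v)=\frac1{\deg v}\sum_{\tau(e)=v}e^{i\beta(e)}u(e).
\]
Hence $\partial_0^*\partial_0=p$ and $\partial_1^*\partial_1=q=1-p$. The discrete
magnetic Laplacian is $\Delta=\partial_0^*\partial_1+\partial_1^*\partial_0$.

Fix a real $U\in L^2(0,1)$ and real numbers $\alpha(v)$ such that the operator $A$
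of multiplication by $\alpha(v)/\deg v$ is bounded. We call the couplings
\emph{proportional} if $A=\alpha/2$ for a constant $\alpha$. In
$\HH=L^2\big((0,1);l^2(E)\big)$ put $\Lambda f=-f''+Uf$. The domain of $\Lambda$
consists of the $f\in H^2\big((0,1);l^2(E)\big)$ which satisfy, for some
$h\in l^2(\Gamma)$,
\begin{gather}
f(0)=\partial_0h,\qquad f(1)=\partial_1h,\label{eq-cont}\\
\partial_0^*f'(0)-\partial_1^*f'(1)=Ah.\notag
\end{gather}
These are the usual $\delta$-type conditions after the magnetic potential has been
gauged away on each edge, as in \cite[Section~2]{P06}.

\section{Boundary triples and operator roots}\label{sec-abs}

We first recall some standard facts; see \cite{DM} or \cite[Section~1]{BGP08}. Let
$S$ be the adjoint of a closed densely defined symmetric operator. A boundary
triple for $S$ consists of a Hilbert space $\GG$ and a surjective linear map
$(T,T'):\dom S\to\GG\oplus\GG$ satisfying Green's identity
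\[
\langle f,Sg\rangle-\langle Sf,g\rangle=\langle Tf,T'g\rangle-\langle T'f,Tg\rangle .
\]
The maps $T,T'$ are bounded in the graph norm, and the restrictions $H^0$ and $H$
of $S$ to $\ker T$ and $\ker T'$ are self-adjoint. For $z\notin\sigma(H^0)$ the map
$T:\ker(S-z)\to\GG$ has a bounded inverse $\gamma(z)$, and $M(z)=T'\gamma(z)$ is
the Weyl function. One has $M(\bar z)=M(z)^*$ and
\begin{equation}\label{eq-weyl}
\gamma(\bar z)^*=T'(H^0-z)^{-1},\qquad
M(z)-M(\zeta)=(z-\zeta)\gamma(\bar\zeta)^*\gamma(z).
\end{equation}
A point $z\notin\sigma(H^0)$ lies outside $\sigma(H)$ if and only if $M(z)$ is
boundedly invertible, and then Krein's formula holds:
\begin{equation}\label{eq-krein}
(H^0-z)^{-1}-(H-z)^{-1}=\gamma(z)M(z)^{-1}\gamma(\bar z)^*.
\end{equation}

Let $I=(a,b)$ be a bounded interval disjoint from $\sigma(H^0)$, with midpoint
$z_0$. Let $H_I$ be the part of $H$ in its spectral subspace $\HH_I$ for $I$, and
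let $K$ be the restriction of $T$ to $\HH_I$. Both operators are bounded. With
$w(z)=(z-a)(b-z)$ put
\begin{equation}\label{eq-G}
G=\frac1{2\pi i}\oint w(z)M(z)^{-1}dz,\qquad
\widehat G=\frac1{2\pi i}\oint z\,w(z)M(z)^{-1}dz,
\end{equation}
where the contour is the positively oriented circle with diameter $[a,b]$.

\begin{lemma}\label{lem-model}
The integrands in \eqref{eq-G} are bounded, $K$ is injective, and
\begin{equation}\label{eq-GK}
G=Kw(H_I)K^*,\qquad \widehat G=KH_Iw(H_I)K^*.
\end{equation}
There is a unique bounded self-adjoint operator $L$ in $\overline{\ran G}$ with
$G^{1/2}LG^{1/2}=\widehat G$, and $L\simeq H_I$. Moreover,
\begin{equation}\label{eq-sing}
M(z)^{-1}=K(z-H_I)^{-1}K^*+N(z)
\end{equation}
with $N$ holomorphic in $(\CC\setminus\RR)\cup I$.
\end{lemma}

\begin{proof}
The triple $(\GG,T',-T)$ has the Weyl function $-M^{-1}$. Applying \eqref{eq-weyl}
to it and putting $J=T(H-i)^{-1}$, we get
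\[
M(z)^{-1}=M(i)^{-1}+(z-i)J(H+i)(z-H)^{-1}J^*.
\]
Splitting off $\HH_I$, on which $J(H-i)=K$, gives \eqref{eq-sing}. On the circle
$|w(z)|=(b-a)|\im z|$, so the integrands are bounded. The spectral theorem and
Cauchy's formula now give \eqref{eq-GK}. The points $a,b$ do not contribute, since
$w$ vanishes there.

Let $f\in\HH_I$ and $Tf=0$. Then $f\in\dom H^0$, so
$\|(H-z_0)f\|=\|(H^0-z_0)f\|\ge\frac12(b-a)\|f\|$. As $I$ is open, this forces
$f=0$. Thus $Y=Kw(H_I)^{1/2}$ is injective, and $YY^*=G$. Its polar decomposition
is $Y=G^{1/2}W$ with a unitary $W:\HH_I\to\overline{\ran G}$, and $L=WH_IW^*$ has
the required properties. It is unique because $G^{1/2}$ is injective and has dense
range as an operator in $\overline{\ran G}$.
\end{proof}

Let $Z$ be a bounded operator and $P$ an operator function holomorphic near
$\sigma(Z)$. We write $P[Z]=\frac1{2\pi i}\oint P(z)(z-Z)^{-1}dz$, with a contour
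surrounding $\sigma(Z)$; for a power series $\sum P_jz^j$ this is $\sum P_jZ^j$.
For a scalar function $\varphi$ one has $(\varphi P)[Z]=P[Z]\varphi(Z)$. Applying
this to the divided difference of $P$, one obtains
\begin{equation}\label{eq-bezout}
P(z)-P[Z]=Q(z)(z-Z),
\end{equation}
where $Q$ is holomorphic wherever $P$ is.

\begin{theorem}\label{thm-root}
Assume that $a$ and $b$ are not accumulation points of $\sigma(H^0)$. Then $P=wM$
is holomorphic near $[a,b]$, and there is a bounded operator $Z$ in $\GG$ such that
\[
\sigma(Z)\subset[a,b],\qquad P[Z]=0,\qquad ZK=KH_I .
\]
If $a\notin\sigma(H^0)$ and $M(z_0)$ is uniformly negative, then this $Z$ also
satisfies $a\notin\sigma(Z)$.
\end{theorem}

\begin{proof}
After an affine change of $S$ and a rescaling of $T'$ we may assume $I=(-1,1)$. By
\eqref{eq-weyl}, $\gamma$ and $M$ have at most simple poles at $\pm1$. Hence the
series
\[
(1-z^2)\gamma(z)=\sum_{j\ge0}\gamma_jz^j,\qquad P(z)=\sum_{j\ge0}P_jz^j
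\]
satisfy $\|\gamma_j\|+\|P_j\|\le C\vartheta^j$ for some $\vartheta<1$. Comparing
coefficients, and putting $\gamma_{-1}=0$, we find
\[
S\gamma_j=\gamma_{j-1},\qquad T\gamma_j=\delta_{j0}-\delta_{j2},\qquad
T'\gamma_j=P_j=P_j^*.
\]
We shall find the sequences $(Z^nh)_{n\ge0}$ among the solutions of the recursion
$\sum_jP_ju_{n+j}=0$.

\emph{Step 1. The space of solutions.} Let $u=(u_n)_{n\ge0}$ be a sequence in $\GG$
of at most polynomial growth, extended by zero to $n<0$. For $n\in\ZZ$ put
\[
f_n(u)=\sum_j\gamma_ju_{n+j},\qquad y_n(u)=\sum_jP_ju_{n+j}.
\]
Define $(u,v)_*=\sum_{n\in\ZZ}\langle f_n(u),f_n(v)\rangle$ and
$\|u\|_*^2=(u,u)_*$. We have $Sf_n=f_{n+1}$, $Tf_n=u_n-u_{n+2}$ and $T'f_n=y_n$. In
particular $u_n=-\sum_{1\le j\le n/2+1}Tf_{n-2j}$. Since $T,T'$ are bounded in the
graph norm,
\begin{equation}\label{eq-growth}
\|u_n\|\le C\sqrt{n+1}\,\|u\|_*,\qquad \|y_n(u)\|\le C\|u\|_*.
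\end{equation}
Therefore
\[
\XX=\{u:\ \|u\|_*<\infty,\ y_n(u)=0\text{ for all }n\ge0\}
\]
is a Hilbert space, and it carries the bounded Hermitian form
\[
[u,v]=\langle u_0,y_{-1}(v)\rangle+\langle y_{-1}(u),v_0\rangle-(u,v)_*.
\]

For $|z|=1$, equation \eqref{eq-weyl} gives
$|1-z^2|^2\gamma(z)^*\gamma(z)=\bar zP(z)+zP(z)^*$. Apply Parseval's identity to
$\sum u_nz^{-n}$ and $\sum v_nz^{-n}$. For $u,v\in l^2$ we obtain
$\|u\|_*\le C\|u\|_{l^2}$ and
\begin{equation}\label{eq-pars}
(u,v)_*=\sum_{n\ge0}\Big(\langle u_n,y_{n-1}(v)\rangle
+\langle y_{n-1}(u),v_n\rangle\Big).
\end{equation}
By truncating $u$ and using the exponential decay of the coefficients, we see that
\eqref{eq-pars} also holds for $u\in\XX$ and finitely supported $v$.

\emph{Step 2. For every $h\in\GG$ there is $u\in\XX$ with $u_0=h$ and
$[u,u]\ge0$.} By \eqref{eq-pars}, the bounded operator
$u\mapsto(y_{n-1}(u))_{n\ge0}$ in $l^2$ has non-negative real part. For
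$\epsilon>0$ the Lax--Milgram lemma therefore gives $u^\epsilon\in l^2$ with
$u^\epsilon_0=h$ and $y_{n-1}(u^\epsilon)=-\epsilon u^\epsilon_n$ for $n\ge1$. Then
\eqref{eq-pars} yields
\begin{equation}\label{eq-eps}
\|u^\epsilon\|_*^2\le2\re\langle h,y_{-1}(u^\epsilon)\rangle .
\end{equation}
By \eqref{eq-growth}, $\|u^\epsilon\|_*\le C\|h\|$ and
$\|u^\epsilon_n\|\le C\sqrt{n+1}\,\|h\|$. Along a sequence $\epsilon\to0$ each
$u^\epsilon_n$ converges weakly to some $u_n$. Then $f_n(u^\epsilon)$ and
$y_n(u^\epsilon)$ converge weakly to $f_n(u)$ and $y_n(u)$. Hence $u\in\XX$, and
\eqref{eq-eps} gives $[u,u]\ge0$ by lower semicontinuity.

\emph{Step 3. If $u\in\XX$ and $v\in\XX\cap l^2$, then $[u,v]=0$.} Let $v^N$ be
obtained from $v$ by setting the terms with $n\ge N$ to zero, and put
$r_N=\sum_{m\ge0}\vartheta^m\|v_{N+m}\|$. Then $y_n(v^N)=0$ for $n\ge N$. For
$0\le n<N$ we have $y_n(v)=0$, so $\|y_n(v^N)\|\le C\vartheta^{N-n}r_N$. By
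\eqref{eq-pars} and \eqref{eq-growth},
\[
(u,v^N)_*=\langle u_0,y_{-1}(v^N)\rangle+\langle y_{-1}(u),v_0\rangle
+O(\sqrt N\,r_N).
\]
The sequence $(r_N)$ is square summable, so $\liminf\sqrt N\,r_N=0$. Since
$v^N\to v$ in $l^2$, the claim follows.

\emph{Step 4. The shift $(\Theta u)_n=u_{n+1}$, $n\ge0$, is bounded in $\XX$ and
preserves $[\cdot,\cdot]$.} Let $u^\circ=(u_0,0,0,\dots)$. Then
$f_n(\Theta u)=f_{n+1}(u-u^\circ)$ for all $n\in\ZZ$. By \eqref{eq-pars},
\begin{gather*}
(u,u^\circ)_*=\langle u_0,P_1u_0\rangle+\langle u_1,P_0u_0\rangle
+\langle y_{-1}(u),u_0\rangle,\\
\|u^\circ\|_*^2=2\langle u_0,P_1u_0\rangle .
\end{gather*}
Consequently
\[
\|\Theta u\|_*^2=\|u-u^\circ\|_*^2=-[u,u]-2\re\langle u_1,P_0u_0\rangle,
\]
and $\Theta$ is bounded. The equality $y_0(u)=0$ gives $y_{-1}(\Theta u)=-P_0u_0$,
so $[\Theta u,\Theta u]=[u,u]$.

\emph{Step 5. An invariant maximal non-negative subspace.} Let $\XX_0$ be the
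closure of $\XX\cap l^2$ in $\XX$. Both $\Theta$ and, by step~3, the form
$[\cdot,\cdot]$ descend to $\XX/\XX_0$. There $\Theta^2=1$, because
$u-\Theta^2u=(Tf_n(u))_{n\ge0}\in l^2$. Give the quotient the equivalent Hilbert
norm $(\|x\|^2+\|\Theta x\|^2)^{1/2}$. Then $\Theta$ is unitary, and by step~4 it
commutes with the self-adjoint operator representing $[\cdot,\cdot]$. Let
$\LL\subset\XX$ be the preimage of the spectral subspace of that operator for
$[0,\infty)$. The subspace $\LL$ contains $\XX_0$, is $\Theta$-invariant, and is
non-negative for $[\cdot,\cdot]$. Every strictly larger subspace contains a vector
with $[u,u]<0$.

\emph{Step 6. The map $u\mapsto u_0$ is an isomorphism of $\LL$ onto $\GG$.} For
$u\in\LL$, the inequality $[u,u]\ge0$ and \eqref{eq-growth} give
$\|u\|_*\le C\|u_0\|$. It remains to prove surjectivity.

On $\mathcal N=\{u\in\XX:u_0=0\}$ we have $[\cdot,\cdot]=-(\cdot,\cdot)_*$. By the
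Riesz theorem each $u\in\XX$ is uniquely a sum $u^++u^-$ with $u^-\in\mathcal N$
and $[u^+,\mathcal N]=0$. The vector $u^+$ depends only on $u_0$, and linearly.
Thus
\[
[u,u]=\mathfrak q(u_0)-\|u^-\|_*^2,\qquad \mathfrak q(u_0):=[u^+,u^+].
\]
By step~2 the quadratic form $\mathfrak q$ is defined and non-negative on all of
$\GG$. For $u\in\LL$, the rule $u_0\mapsto u^-$ defines a linear map from a
subspace of $\GG$ to $\mathcal N$, and this map is contractive for the Hilbert
seminorm $\mathfrak q^{1/2}$. Extend it to a contraction on $\GG$, using an
orthogonal projection in the Hilbert space generated by $\mathfrak q$. The
extension defines a non-negative subspace of $\XX$ which contains $\LL$ and in
which $u_0$ takes all values. By maximality this subspace is $\LL$.

\emph{Step 7. The root.} For $h\in\GG$ take $u\in\LL$ with $u_0=h$ and put
$Zh=u_1$. Invariance under $\Theta$ gives $u_n=Z^nh$. By \eqref{eq-growth},
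$\|Z^n\|\le C\sqrt{n+1}$, so $\sigma(Z)$ lies in the closed unit disc. The equality
$y_0(u)=0$ says that $P[Z]=0$. For non-real $z$ the operator $P(z)$ is invertible,
so $z-Z$ is bounded below by \eqref{eq-bezout}. Boundary points of $\sigma(Z)$ are
approximate eigenvalues, hence they are real, and $\sigma(Z)\subset[-1,1]$.

Green's identity gives $M(z)Tg=\gamma(\bar z)^*(z-H)g$ for $g\in\dom H$. Let
$f\in\HH_I$ have compact spectral support in $I$. Then on the unit circle
\[
P(z)K(z-H_I)^{-1}f=(1-z^2)\gamma(\bar z)^*f .
\]
The right-hand side is holomorphic in the closed disc, so integration yields
$\sum_jP_jKH_I^jf=0$. The same holds with $H_I^nf$ in place of $f$. Hence
$(KH_I^nf)_{n\ge0}$ belongs to $\XX\cap l^2\subset\LL$, which means $ZKf=KH_If$.
Such $f$ are dense in $\HH_I$.

Finally, let $-1\notin\sigma(H^0)$ and let $M(0)$ be uniformly negative. Since $M$
increases on $[-1,0]$, the operator $M(-1)$ is invertible. So
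$(z-Z)^{-1}=P(z)^{-1}Q(z)$ has at most a pole at $-1$. If $-1\in\sigma(Z)$, it is
therefore an eigenvalue, and $\LL$ contains a sequence $u_n=(-1)^nh\ne0$. For this
sequence $y_{-1}(u)=\big(P(0)-P(-1)\big)h=M(0)h$. Thus $[u,u]<0$, a contradiction.
\end{proof}

\section{The Dirichlet-to-Neumann map of the graph}\label{sec-dn}

Let $D$ be the operator $-d^2/dx^2+U$ on $(0,1)$ with Dirichlet conditions, so that
$\sigma(D)=\{\mu_k\}_{k\ge0}$. Let $c(x;z)$ and $s(x;z)$ solve $-y''+Uy=zy$ with
$c=s'=1$ and $c'=s=0$ at $x=0$. Primes on $c$ and $s$ always refer to $x$. The
values at $x=1$ are abbreviated to $c(z)$, $s(z)$, $c'(z)$, $s'(z)$. They are
entire functions with $cs'-c's=1$, and the zeros of $s$ are the $\mu_k$, all
simple. Put
\[
F(z)=\Delta-p\,c(z)-q\,s'(z)-A\,s(z).
\]
Let $\Pi$ act as $f\mapsto-f''+Uf$ on the $H^2$ functions that satisfy
\eqref{eq-cont} for some $h\in l^2(\Gamma)$, and define
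\[
Tf=h,\qquad T'f=\partial_0^*f'(0)-\partial_1^*f'(1)-Ah.
\]
The next lemma is a variant of \cite[Lemmas~2 and~3]{P06}. That no bound on the
degrees is needed for such a triple was observed in \cite{LP}.

\begin{lemma}\label{lem-triple}
$(l^2(\Gamma),T,T')$ is a boundary triple for $\Pi$, with $H=\Lambda$,
$H^0=\bigoplus_{e\in E}D$ and $M(z)=F(z)/s(z)$. There is $\lambda_0\le\mu_0$ such
that $\Lambda\ge\lambda_0$ and $M(z)$ is uniformly negative for each $z<\lambda_0$.
\end{lemma}

\begin{proof}
The graph norm of $\Pi$ is equivalent to the $H^2$ norm, and the isometry
$(\partial_0,\partial_1)$ has closed range. Hence $\Pi$ is closed. It extends the
self-adjoint operator $\bigoplus D$, so $\Pi^*$ is densely defined and symmetric.
Integration by parts gives
\[
\langle f,\Pi g\rangle=\mathfrak a(f,g)+\langle Tf,T'g\rangle,
\]
where
\[
\mathfrak a(f,g)=\int_0^1\big(\langle f',g'\rangle+U\langle f,g\rangle\big)dx
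+\langle Tf,ATg\rangle .
\]
This implies Green's identity. Given $h$ and $h'$, take the cubic polynomial $f$
satisfying \eqref{eq-cont}, $f'(0)=\partial_0(h'+Ah)$ and
$f'(1)=-\partial_1(h'+Ah)$. It has $Tf=h$ and $T'f=h'$, so $(T,T')$ is surjective.
Next,
\[
\big(\gamma(z)h\big)(x)=c(x;z)\,\partial_0h
+\frac{s(x;z)}{s(z)}\big(\partial_1h-c(z)\partial_0h\big),
\]
and applying $T'$ gives $M=F/s$.

By the Sobolev inequality, $\mathfrak a(f,f)\ge\lambda_0\|f\|^2$ for some
$\lambda_0$. Hence $\Lambda\ge\lambda_0$ and $\mu_0\ge\lambda_0$. For $z<\lambda_0$
and $f=g=\gamma(z)h$ we obtain
$\langle h,M(z)h\rangle\le(z-\lambda_0)\|\gamma(z)h\|^2$, and $\gamma(z)$ is
bounded below.
\end{proof}

We fix once and for all a number $\mu_{-1}$ with $(\mu_{-1}+\mu_0)/2<\lambda_0$.
For proportional couplings we shall use the functions
\[
\eta=c+s'+\alpha s,\qquad r=c'+\frac\alpha2(c+s')+\frac{\alpha^2}4s .
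\]
Here $\eta$ is the discriminant of the Hill operator with potential $U$ and
$\delta$-interactions of strength $\alpha$ at the integers. The zeros of $r$ are
the eigenvalues of one edge with the Robin conditions $y'(0)=\frac\alpha2y(0)$,
$y'(1)=-\frac\alpha2y(1)$.

We speak of the \emph{symmetric case} if the couplings are proportional and either
$U(x)=U(1-x)$ or $\indeg v=\outdeg v$ for all $v$. Then $c=s'$ or $p=q$, so that
$F=\Delta-\eta/2$. For bounded degrees this is the setting of \cite{P06}.

\section{The Dirichlet eigenvalues}\label{sec-dir}

Fix $\mu\in\sigma(D)$. The notions introduced below depend on $\mu$. Put
$\rho=c(\mu)$, so that $s'(\mu)=1/\rho$, and define
\[
d=\partial_1-\rho\,\partial_0:\ l^2(\Gamma)\to l^2(E).
\]
Note that $F(\mu)=-\rho^{-1}d^*d$.

Call a connected subgraph \emph{balanced} if its vertices carry a function
$\omega\not\equiv0$ with
\[
\omega\big(\tau(e)\big)=\rho\,e^{i\beta(e)}\omega\big(\imath(e)\big)
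\quad\text{for all its edges }e.
\]
Equivalently, the product of the numbers $(\rho e^{i\beta(e)})^{\pm1}$ around each
cycle equals $1$, the sign being given by the direction in which $e$ is traversed.
In particular, trees are balanced. The function $\omega$ has no zeros and is unique
up to a factor. We give the edges of a balanced subgraph the \emph{conductances}
$\kappa(e)=|\omega(\imath(e))|^2$. They are all equal if $|\rho|=1$, for example if
$U$ is even. Clearly $\dim\ker d\le1$, with equality if and only if $\Gamma$ is
balanced and has finite total conductance.

For $u$ supported in a balanced subgraph put
$\psi(e)=\rho\,\overline{\omega(\imath(e))}\,u(e)$. At the vertices of this
subgraph
\begin{equation}\label{eq-div}
\deg v\;\overline{\omega(v)}\,d^*u(v)=\dv\psi(v)
:=\sum_{\tau(e)=v}\psi(e)-\sum_{\imath(e)=v}\psi(e),
\end{equation}
and $u\in l^2(E)$ means that the flow $\psi$ has finite energy
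$\sum|\psi(e)|^2/\kappa(e)$.

A subtree is \emph{transient} if it carries a flow of finite energy whose
divergence has finite support and non-zero sum. By \cite{Ly} this is the usual
transience of the random walk with conductances $\kappa$. Adding flows along finite
paths, one can move the whole divergence to any prescribed vertex. It is immediate
from the definition that a tree containing a transient tree is transient, and that
deleting finitely many edges from a transient tree leaves a transient component.

A subtree $\TT$ is a \emph{Hardy tree} if there is a constant $C$ such that, for
every edge $e$ of $\TT$, one of the two components of $\TT-e$ has total conductance
at most $C\kappa(e)$. Finite trees are Hardy trees.

Finally, we introduce four numbers.
\begin{itemize}
\item $b_1\le\infty$ is the number of edges of $\Gamma$ outside a spanning tree.
\item $t\le\infty$ is the supremum of the number of pairwise vertex-disjoint
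transient subtrees.
\item $\delta=1$ if $\Gamma$ is balanced and $t=0$. Otherwise $\delta=0$.
\item $\varepsilon=1$ if $\Gamma$ is balanced, has finite total conductance, and
the finite signed measure
$\nu(v)=\big(c'(\mu)\indeg v+\rho\,\alpha(v)\big)|\omega(v)|^2$ satisfies
\begin{equation}\label{eq-nu}
\nu(V)=0,\qquad\sum_{e\text{ a bridge}}\frac{|\nu(V_e)|^2}{\kappa(e)}<\infty,
\end{equation}
where $V_e$ is the vertex set of either component of $\Gamma-e$. Otherwise
$\varepsilon=0$.
\end{itemize}
For proportional couplings \eqref{eq-nu} means simply that $r(\mu)=0$. Indeed, the
two ends of an edge $e$ together contribute $\rho^2r(\mu)\kappa(e)$ to $\nu(V)$.
If this vanishes, then $|\nu(V_e)|=|\rho\alpha|\kappa(e)/2$, and the series
converges.

\begin{lemma}\label{lem-dim}
$\dim\ker d^*=b_1+t-1+\delta$.
\end{lemma}

\begin{proof}
A finite subgraph $\Gamma_0=(V_0,E_0)$ supports at least $|E_0|-|V_0|$ independent
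elements of $\ker d^*$. This settles the case $b_1=\infty$.

Let $b_1<\infty$, and let $\Gamma_0$ be finite, connected and contain all cycles.
Deleting $E_0$ leaves disjoint trees $\TT_v\ni v$, one for each $v\in V_0$. Let
$V_*$ be the set of $v$ for which $\TT_v$ is transient. If $u\in\ker d^*$ and
$v\in V_0\setminus V_*$, then by \eqref{eq-div} the edges of $\TT_v$ contribute
zero to $d^*u(v)$. If $v\in V_*$, any contribution can be produced by a flow on
$\TT_v$ with no divergence elsewhere. So the restrictions of $\ker d^*$ to $E_0$
are exactly the functions on $E_0$ with $d^*u=0$ on $V_0\setminus V_*$. A linear
dependence between these equations is a function $\omega\not\equiv0$ on $V_0$ which
vanishes on $V_*$ and satisfies $d\omega=0$ on $E_0$. It exists if and only if
$V_*$ is empty and $\Gamma$ is balanced. The restrictions thus form a space of
dimension $b_1$ in that case, and of dimension $b_1-1+|V_*|$ otherwise.

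As $\Gamma_0$ exhausts $\Gamma$, these dimensions tend to $\dim\ker d^*$. It
remains to show that $|V_*|\to t$. Clearly $|V_*|\le t$. Take $n$ vertex-disjoint
transient subtrees, and let $\Gamma_0$ meet each of them. After $E_0$ is deleted,
each of them retains a transient component. This component contains a vertex
$v\in V_0$ and lies in $\TT_v$. Hence $|V_*|\ge n$.
\end{proof}

The first part of the next lemma is a weighted Hardy inequality; see \cite{EHP} for
the general theory of such inequalities on trees.

\begin{lemma}\label{lem-hardy}
\textup{(A)} If $\Gamma$ is a tree, then $d$ is surjective if and only if $\Gamma$
is a Hardy tree.

\textup{(B)} In general, $d$ is Fredholm if and only if one can delete finitely
many edges of $\Gamma$ so that all remaining components are Hardy trees.
\end{lemma}

\begin{proof}
(A) Put $m(v)=\sum_{e\ni v}\kappa(e)$, which is comparable to
$\deg v\,|\omega(v)|^2$. The substitution $h=\omega g$ shows that $d$ is surjective
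if and only if the gradient $\nabla g(e)=g(\tau(e))-g(\imath(e))$ maps $l^2(V,m)$
onto $l^2(E,\kappa)$. Suppose it does. By the open mapping theorem, for each $e$
there is $g$ with $\nabla g=1_{\{e\}}$ and $\|g\|_m^2\le C\kappa(e)$. This $g$ is
constant on both components of $\Gamma-e$, and $|g|\ge1/2$ on one of them. So
$\Gamma$ is a Hardy tree.

Conversely, let $\Gamma$ be a Hardy tree. Let $V_e$ be a component of $\Gamma-e$ of
least $m$-measure, so that $m(V_e)\le C\kappa(e)$, and let $v_e$ be the endpoint of
$e$ in $V_e$. Any two sets $V_e$, $V_{e'}$ are nested or disjoint. Indeed, deleting
$e\ne e'$ splits $V$ into non-empty parts $W,W_0,W'$ with $W_0$ in the middle. The
only other possibility is that $V_e=W_0\cup W'$ and $V_{e'}=W_0\cup W$, and it
would give both $m(W')<m(W)$ and $m(W)<m(W')$.

For a finitely supported $\varphi$ put $g=\sum_e\pm\varphi(e)1_{V_e}$, with signs
chosen so that $\nabla g=\varphi$. Then $|g|\le\Phi:=\sum_e|\varphi(e)|1_{V_e}$,
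and
\begin{align*}
\|\Phi\|_m^2&\le2\sum_e|\varphi(e)|\,m(V_e)\sum_{e':V_{e'}\supset V_e}|\varphi(e')|\\
&\le2C\sum_e\kappa(e)|\varphi(e)|\Phi(v_e)\le2C\|\varphi\|_\kappa\|\Phi\|_m .
\end{align*}
Since $\|\Phi\|_m<\infty$, the map $\varphi\mapsto g$ extends to a bounded right
inverse of $\nabla$.

(B) For a finite $E_0\subset E$ let $d'$ be $d$ followed by restriction to
$E\setminus E_0$. Then $d'$ is Fredholm if and only if $d$ is. Up to an equivalent
norm, $d'$ is the direct sum of the operators $d$ of the finitely many components
of $\Gamma-E_0$. If these are Hardy trees, then $d'$ is surjective with
finite-dimensional kernel. Conversely, let $d$ be Fredholm. Then $b_1<\infty$ by
lemma~\ref{lem-dim}. Choose $E_0$ containing all cycles and so large that no
non-zero element of $\ker d^*$ vanishes on $E_0$. Then $d'$ is surjective, and (A)
applies to each component.
\end{proof}

\begin{theorem}\label{thm-dir}
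Let $\mu\in\sigma(D)$.

\textup{(A)} The multiplicity $n(\mu)=\dim\ker(\Lambda-\mu)$ is
\[
n(\mu)=b_1+t-1+\delta+\varepsilon .
\]

\textup{(B)} $\mu\notin\sigma_{\rm ess}(\Lambda)$ if and only if one can delete
finitely many edges of $\Gamma$ so that all remaining components are Hardy trees.

\textup{(C)} $\mu\notin\sigma(\Lambda)$ if and only if one of the following holds:
\begin{itemize}
\item $\Gamma$ is a Hardy tree and $\varepsilon=0$;
\item $b_1=1$, the graph is not balanced, and deleting an edge of its cycle leaves
a Hardy tree of finite total conductance.
\end{itemize}
\end{theorem}

\begin{proof}
Put $B=c'(\mu)q+\rho A$. For $f\in\dom\Pi$ write $h=Tf$, $u=f'(0)$ and
$g=(\Pi-\mu)f$. By variation of constants,
\begin{equation}\label{eq-var}
f=c(\cdot;\mu)\,\partial_0h+s(\cdot;\mu)\,u+O(\|g\|)
\quad\text{in }C^1\big([0,1];l^2(E)\big).
\end{equation}
Evaluating $f(1)$ and then $T'f$, we find
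\begin{equation}\label{eq-block}
dh=O(\|g\|),\qquad -\rho\,T'f=d^*u+Bh+O(\|g\|).
\end{equation}

(A) The same calculation shows that $c(\cdot;\mu)\partial_0h+s(\cdot;\mu)u$ lies in
$\ker(\Lambda-\mu)$ whenever $dh=0$ and $d^*u=-Bh$. The eigenspace is thus
isomorphic to the space of such pairs, and
\[
n(\mu)=\dim\ker d^*+\dim\{h\in\ker d:\ Bh\in\ran d^*\}.
\]
By lemma~\ref{lem-dim} it suffices to show that the last term equals $\varepsilon$
when $b_1<\infty$. Both vanish if $\ker d=0$, so let $\omega$ span $\ker d$. By
\eqref{eq-div}, $B\omega\in\ran d^*$ if and only if $\dv\psi=\nu$ for a flow $\psi$
of finite energy. Such a flow is summable, since $\sum\kappa(e)<\infty$. Summing
its divergence over $V$ and over $V_e$ gives $\nu(V)=0$ and $|\psi(e)|=|\nu(V_e)|$
for each bridge, hence \eqref{eq-nu}.

Conversely, assume \eqref{eq-nu} and fix a spanning tree $\TT$. For $e$ in $\TT$
let $\psi(e)$ be the $\nu$-measure of the component of $\TT-e$ containing
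$\tau(e)$, and let $\psi=0$ elsewhere. Then $\dv\psi=\nu$. The energy is finite
because all but finitely many edges of $\Gamma$ are bridges.

(B) By lemma~\ref{lem-hardy} we must show that $\mu\notin\sigma_{\rm ess}(\Lambda)$
if and only if $d$ is Fredholm. Let $d$ be Fredholm, and let $f_n\in\dom\Lambda$
satisfy $f_n\to0$ weakly and $(\Lambda-\mu)f_n\to0$. The corresponding $h_n$ and
$u_n$ tend weakly to zero. By \eqref{eq-block}, $dh_n\to0$, hence $h_n\to0$. Then
$d^*u_n\to0$, hence $u_n\to0$. By \eqref{eq-var}, $f_n\to0$, so there is no
singular Weyl sequence.

If $d$ is not Fredholm, then, as $\dim\ker d\le1$, there is an orthonormal sequence
$u_n$ with $d^*u_n\to0$. The functions $f_n=s(\cdot;\mu)u_n$ lie in
$\ker(\Pi-\mu)$, and $T'f_n\to0$. Subtracting the image of $T'f_n$ under a right
inverse of $T'$ that is bounded in the graph norm, we obtain a singular Weyl
sequence for $\Lambda$.

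(C) By the above, $\mu\notin\sigma(\Lambda)$ if and only if $d$ is surjective and
$\varepsilon=0$. By lemma~\ref{lem-dim}, surjectivity forces $b_1=0$, or $b_1=1$
with $\Gamma$ not balanced. The first case is covered by lemma~\ref{lem-hardy}(A).
In the second case $\varepsilon=0$. Let $e$ be an edge of the cycle. Then $d$ is
surjective if and only if it is surjective for the tree $\Gamma-e$ and
$1_{\{e\}}\in\ran d$. Since $\Gamma$ is not balanced, the last condition says that
the function $\omega$ of $\Gamma-e$ belongs to $l^2(\Gamma)$, that is, this tree
has finite total conductance.
\end{proof}

\section{Reduction of the Schr\"odinger operator to discrete operators}

For $k\ge0$ put $I_k=(\mu_{k-1},\mu_k)$ and
\[
G_k=\frac1{2\pi i}\oint(z-\mu_{k-1})(\mu_k-z)\,s(z)F(z)^{-1}dz,
\]
where the contour is the circle with diameter $\overline{I_k}$. Define
$\widehat G_k$ in the same way with an additional factor $z$. These are the
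operators \eqref{eq-G} for $I=I_k$; in particular $G_k\ge0$. We can now state the
main result.

\begin{theorem}\label{thm-main}
Let $\Gamma$, $U$, $\beta$ and $A$ be as in section~\ref{sec-def}.

\textup{(A)} For each $k\ge0$ there is a bounded operator $Z_k$ in $l^2(\Gamma)$
such that $\sigma(Z_k)\subset\overline{I_k}$, $Z_kG_k=\widehat G_k$ and
\begin{equation}\label{eq-main}
p\,c(Z_k)+q\,s'(Z_k)+A\,s(Z_k)=\Delta .
\end{equation}

\textup{(B)} For any such operators, $\sigma(Z_k)\cap I_k=\sigma(\Lambda)\cap I_k$.
The formula $L_k=G_k^{-1/2}Z_kG_k^{1/2}$ defines a bounded self-adjoint operator in
$\overline{\ran G_k}$, independent of the choice of $Z_k$, and
\[
\Lambda\simeq\bigoplus_{k\ge0}L_k\ \oplus\
\bigoplus_{k\ge0}\mu_k\,\mathrm{id}_{n(\mu_k)},
\]
with $n(\mu_k)$ given by theorem~\ref{thm-dir}.

\textup{(C)} If $F(\mu_{k-1})$ and $F(\mu_k)$ are boundedly invertible, then so is
$G_k$, and $Z_k$ is the only bounded solution of \eqref{eq-main} with spectrum in
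$\overline{I_k}$.
\end{theorem}

\begin{proof}
We apply section~\ref{sec-abs} to the triple of lemma~\ref{lem-triple} with
$I=I_k$, and drop the index $k$ from the operators.

(A) Take $Z$ from theorem~\ref{thm-root}. The function $w/s$ is holomorphic near
$\overline I$. It has no zeros there, except at $\mu_{-1}$ when $k=0$, and in that
case $\mu_{-1}\notin\sigma(Z)$ by the choice of $\mu_{-1}$. So $(w/s)(Z)$ is
invertible, and $0=P[Z]=F[Z]\,(w/s)(Z)$ gives \eqref{eq-main}. The equality
$ZG=\widehat G$ follows from $ZK=KH_I$ and \eqref{eq-GK}.

(B) Since $w(H_I)K^*$ has dense range, $ZG=\widehat G$ implies in turn that
$ZK=KH_I$. In the notation of the proof of lemma~\ref{lem-model} this gives
$ZY=YH_I$, that is, $ZG^{1/2}=G^{1/2}L$ on $\overline{\ran G}$. Hence $L_k$ is the
operator $L$ of that lemma and is unitarily equivalent to the part of $\Lambda$ in
$I_k$. The intervals $I_k$ and the points $\mu_k$, $k\ge0$, cover
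$\sigma(\Lambda)$, which proves the decomposition.

By \eqref{eq-bezout}, $F(z)=Q(z)(z-Z)$ with an entire $Q$. For non-real $z$,
equation \eqref{eq-sing} gives
\[
Q(z)^{-1}=(z-Z)F(z)^{-1}=s(z)^{-1}\big(KK^*+(z-Z)N(z)\big).
\]
The right-hand side is holomorphic across $I$, so $Q$ is invertible on $I$. Thus
for $z\in I$ the operator $z-Z$ is invertible if and only if $F(z)$ is, that is, if
and only if $z\notin\sigma(\Lambda)$.

(C) Now $z-Z$ is bounded below at both ends of $I$. As $\sigma(Z)$ is real, it
consists of approximate eigenvalues. So it is a compact subset of $I$, equal to
$\sigma(H_I)$, and $Q$ is invertible on $\overline I$. Let $\widetilde Z$ be
another solution, with $F(z)=\widetilde Q(z)(z-\widetilde Z)$. The function
$(z-Z)(z-\widetilde Z)^{-1}$ coincides with $Q^{-1}\widetilde Q$ near
$\overline I$, so it is entire. It tends to $1$ at infinity, hence
$\widetilde Z=Z$.

Finally, integrate $(z-Z)^{-1}=s^{-1}M^{-1}Q$ along a circle that surrounds
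$\sigma(Z)$ and meets $\RR$ inside $I$. By \eqref{eq-sing} we obtain a right
inverse of $K$. So $K$ is bijective, and $G=Kw(H_I)K^*$ is invertible.
\end{proof}

In the symmetric case the integrals can be evaluated by residues. One finds that
$L_k=(\eta|_{I_k})^{-1}(2\Delta)$ on the spectral subspace of $2\Delta$ for
$\eta(I_k)$, which is the unitary equivalence of \cite{P12}. The part of the
spectrum left undetermined in \cite{P06} is identified by the next statement.

\begin{corol}\label{cor-sym}
In the symmetric case put $\Sigma=\eta^{-1}\big(\sigma(2\Delta)\big)$. Then
\[
\sigma(\Lambda)=\Sigma\cup\sigma(D),
\]
with the following exceptions. If $\Gamma$ is a doubly infinite path, or is finite
with $b_1=1$, then $\sigma(\Lambda)=\Sigma$. If $\Gamma$ is a finite tree, then
\[
\sigma(\Lambda)=\big(\Sigma\setminus\sigma(D)\big)\cup\{\mu\in\sigma(D):r(\mu)=0\}.
\]
\end{corol}

\begin{proof}
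The set $\Sigma$ consists of the $z$ for which $F(z)$ is not invertible, so only
the points $\mu\in\sigma(D)$ need attention. We use theorem~\ref{thm-dir}(C), which
covers finite trees and the case $b_1\ge2$ directly. If $\Gamma$ is finite with
$b_1=1$, then $\mu\in\sigma(\Lambda)$ if and only if $\Gamma$ is balanced. This
happens exactly when $F(\mu)=-\rho^{-1}d^*d$ is singular. For the doubly infinite
path, $\Lambda$ is unitarily equivalent to the Hill operator and
$\sigma(\Delta)=[-1,1]$.

Let $\Gamma$ be any other infinite graph with $b_1\le1$. If $|\rho|=1$, all
conductances are equal. A spanning tree contains an infinite ray, so it is not a
Hardy tree. If $|\rho|\ne1$, then $U$ is not even, so indegrees equal outdegrees.
Assume $|\rho|>1$; otherwise follow the edges backwards. A directed trail that
starts with a bridge never returns to its first vertex. It can therefore be
continued forever without repeating an edge, and the conductances along it are
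unbounded. If $b_1=1$, it follows that every spanning tree has infinite total
conductance. If $b_1=0$, some vertex has two outgoing edges $e$ and $e'$. Then both
components of $\Gamma-e$ have infinite total conductance. In all cases
$\mu\in\sigma(\Lambda)$.
\end{proof}

\begin{rem}
For finite trees the inclusion $\Sigma\subset\sigma(\Lambda)$ in
\cite[Theorem~5]{P06} has to be read outside $\sigma(D)$. For example, for a single
edge with $U=0$ and $\alpha\ne0$ one has $\pi^2\in\Sigma\setminus\sigma(\Lambda)$.
\end{rem}

We close this section by showing that two natural simplifications of
theorem~\ref{thm-main} are false. First, $Z_k$ cannot always be made self-adjoint
by an equivalent norm. The mechanism is the one behind the critical constant $1/4$
for non-harmonic Fourier series, cf.~\cite{You}.

\begin{prop}
Let $\Gamma$ be the half-line with vertices $0,1,2,\dots$, and let $U=0$,
$\beta=0$, $\alpha(0)=\pi$ and $\alpha(n)=0$ for $n\ge1$. Then no operator $Z_0$ as
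in theorem~\ref{thm-main}\textup{(A)} is similar to a self-adjoint operator.
\end{prop}

\begin{proof}
Here $\Lambda=-d^2/dx^2$ on $(0,\infty)$ with $f'(0)=\pi f(0)$, and
$Kf=(f(n))_{n\ge0}$. The space $\HH_{I_0}$ consists of the functions
\[
f(x)=\int_0^\pi g(\theta)(\theta\cos\theta x+\pi\sin\theta x)\,d\theta,
\qquad g\in L^2(0,\pi),
\]
and $\|f\|^2=\frac\pi2\int_0^\pi|g|^2(\theta^2+\pi^2)\,d\theta$. Put
$f_N=e^{iN\sqrt\Lambda}f$ for $N=1,2,\dots$, and
\[
g_\pm(m)=\frac12\int_0^\pi g(\theta)(\theta\mp i\pi)e^{im\theta}d\theta .
\]
Then $f_N(n)=g_+(N+n)+g_-(N-n)$. By Parseval's identity,
$\sum_{n\ge0}|f_N(n)|^2\to\|f\|^2$ as $N\to\infty$.

Suppose that $Z_0$ is similar to a self-adjoint operator. Then $Z_0K=KH_{I_0}$
gives
\[
\|K\varphi(\Lambda)f\|\le C\max\nolimits_{\overline{I_0}}|\varphi|\,\|Kf\|
\]
for all polynomials $\varphi$, and hence for all continuous $\varphi$. Applying
this to $f_N$ we obtain $\|f\|\le C\|Kf\|$.

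Now take $g(\theta)=(\pi-\theta)^{\lambda-1}$ with $1/2<\lambda<3/4$. Uniformly in
$\lambda$, for $n\ge1$,
\begin{align*}
(-1)^nf(n)&=\int_0^\pi\xi^{\lambda-1}\big((\pi-\xi)\cos n\xi-\pi\sin n\xi\big)d\xi\\
&=\pi C_\lambda\Big(\cos\frac{\pi\lambda}2-\sin\frac{\pi\lambda}2\Big)n^{-\lambda}
+O(1/n),
\end{align*}
where $C_\lambda=\int_0^\infty\xi^{\lambda-1}e^{-\xi}d\xi$. The bracket is
$O(\lambda-\frac12)$, the sum $\sum n^{-2\lambda}$ is
$O\big((\lambda-\frac12)^{-1}\big)$, and $f(0)$ is bounded. So $\|Kf\|$ stays
bounded as $\lambda\to1/2$, while $\|f\|\to\infty$. This is a contradiction.
\end{proof}

Second, for a non-even potential the reduction cannot be made to $\Delta$ alone.
For a finite graph put $\chi(x,y)=\det(x+yp-\Delta)$.

\begin{prop}
Fix $\alpha\in\RR$ and a potential $U$ which is not even. Two finite graphs
$\Gamma$ and $\widetilde\Gamma$, with arbitrary fluxes and with $A=\alpha/2$,
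satisfy $\Lambda\simeq\widetilde\Lambda$ if and only if $|E|=|\widetilde E|$ and
$\chi=\widetilde\chi$.
\end{prop}

\begin{proof}
Put $x(z)=s'(z)+\frac\alpha2s(z)$ and $y(z)=c(z)-s'(z)$. Then
$\det(-M)=s^{-|V|}\chi(x,y)$. By \eqref{eq-krein} and \eqref{eq-weyl},
\[
\tr(z-\Lambda)^{-1}=|E|\tr(z-D)^{-1}+\frac{d}{dz}\log\det M(z).
\]
This proves sufficiency.

Let $\Lambda\simeq\widetilde\Lambda$. The Weyl asymptotics gives
$|E|=|\widetilde E|$, and hence
$s^{-|V|}\chi(x,y)=Cs^{-|\widetilde V|}\widetilde\chi(x,y)$ with a constant
$C\ne0$. For real $\theta$, along the sequence $z=(2\pi n+\theta)^2$ we have
$s\to0$, $x\to\cos\theta$ and $y\to0$. The polynomials $\chi(\cdot,0)$ and
$\widetilde\chi(\cdot,0)$ are non-zero, so $|V|=|\widetilde V|$.

The function $y$ does not vanish identically. Otherwise $U(\cdot)$ and
$U(1-\cdot)$ would have the same Dirichlet and the same Neumann--Dirichlet spectra,
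and would coincide by Borg's two-spectra theorem \cite{Borg}. If the polynomial
$\chi-C\widetilde\chi$ were non-zero, we could write it as $y^jR(x,y)$ with
$R(\cdot,0)\ne0$. Then $R(x(z),y(z))\equiv0$, so $R(\cos\theta,0)=0$ for all
$\theta$, a contradiction. Thus $\chi=C\widetilde\chi$, and $C=1$ because both
polynomials are monic in $x$.
\end{proof}

For example, orient a path with two edges either from one end to the other or
towards its middle vertex. With $\beta=0$ both orientations have the same $\Delta$,
but $\tr p$ differs. So they are isospectral only if $U$ is even.

\section{Spectral gaps common to all graphs}

In the symmetric case every gap of the Hill operator is, up to a Dirichlet
eigenvalue, a gap of $\Lambda$ \cite[Theorem~6]{P06}. For general orientations the
role of the Hill operator passes to the Dirichlet and Robin problems on one edge.

\begin{prop}
Fix $U$ and $\alpha$. The union of the spectra $\sigma(\Lambda)$ over all graphs
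and all fluxes, with $A=\alpha/2$, is
\[
\{z\in\RR:\ s(z)r(z)\le0\}
=\big\{z\in\RR:\ \eta(z)^2\le4+\big(c(z)-s'(z)\big)^2\big\}.
\]
\end{prop}

\begin{proof}
Fix $z\in\RR$ and put $a_0=c+\frac\alpha2s$, $a_1=s'+\frac\alpha2s$. Then
$a_0a_1=1+sr$ and $4a_0a_1=\eta^2-(c-s')^2$, so both sets are given by
$a_0a_1\le1$. Moreover,
\[
\langle h,F(z)h\rangle=2\re\langle\partial_0h,\partial_1h\rangle
-a_0\|\partial_0h\|^2-a_1\|\partial_1h\|^2 .
\]
If $a_0a_1>1$, this form is uniformly definite and $s(z)\ne0$. Hence
$z\notin\sigma(\Lambda)$ for every graph.

Let $a_0a_1\le1$. If $z\in\sigma(D)$, then $z\in\sigma(\Lambda)$ whenever
$b_1\ge2$, by theorem~\ref{thm-dir}. Otherwise we need a graph for which $F(z)$ is
not invertible. If $a_0a_1=\cos^2\theta$ with $\theta\in\RR$, take two vertices
joined by two equally oriented edges with fluxes $\pm\theta$. Then
$\det F(z)=a_0a_1-\cos^2\theta=0$.

If $a_0a_1<0$, take the $N$-regular tree with $\beta=0$, oriented so that each
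vertex has outdegree $j$. Then $F(z)=\Delta-\big(ja_0+(N-j)a_1\big)/N$. For large
$N$ one can choose $0<j<N$ so that the scalar term has modulus at most
$|a_0-a_1|/N$. By \cite{Kes}, $\sigma(\Delta)$ is the segment with endpoints
$\pm2\sqrt{N-1}/N$. So $F(z)$ is not invertible once $N$ is large.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABMN} S.~Albeverio, J.~F.~Brasche, M.~M.~Malamud, H.~Neidhardt: Inverse
spectral theory for symmetric operators with several gaps: scalar-type Weyl
functions. J. Funct. Anal. {\bf 228} (2005) 144--188.

\bibitem{vB} J.~von Below: A characteristic equation associated to an eigenvalue
problem on $c^2$-networks. Linear Algebra Appl. {\bf 71} (1985) 309--325.

\bibitem{Borg} G.~Borg: Eine Umkehrung der Sturm--Liouvilleschen
Eigenwertaufgabe. Acta Math. {\bf 78} (1946) 1--96.

\bibitem{BL} J.~Breuer, N.~Y.~Levi: The point spectrum of periodic quantum trees.
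Preprint arXiv:2603.08362 (2026).

\bibitem{BGP07} J.~Br\"uning, V.~Geyler, K.~Pankrashkin: Cantor and band spectra
for periodic quantum graphs with magnetic fields. Commun. Math. Phys. {\bf 269}
(2007) 87--105.

\bibitem{BGP08} J.~Br\"uning, V.~Geyler, K.~Pankrashkin: Spectra of self-adjoint
extensions and applications to solvable Schr\"odinger operators. Rev. Math. Phys.
{\bf 20} (2008) 1--70.

\bibitem{Cat} C.~Cattaneo: The spectrum of the continuous Laplacian on a graph.
Monatsh. Math. {\bf 124} (1997) 215--235.

\bibitem{DM} V.~A.~Derkach, M.~M.~Malamud: Generalized resolvents and the boundary
value problems for Hermitian operators with gaps. J. Funct. Anal. {\bf 95} (1991)
1--95.

\bibitem{EHP} W.~D.~Evans, D.~J.~Harris, L.~Pick: Weighted Hardy and Poincar\'e
inequalities on trees. J. London Math. Soc. {\bf 52} (1995) 121--136.

\bibitem{Kes} H.~Kesten: Symmetric random walks on groups. Trans. Amer. Math. Soc.
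{\bf 92} (1959) 336--354.

\bibitem{KL} M.~G.~Krein, H.~Langer: On some mathematical principles in the linear
theory of damped oscillations of continua I, II. Integral Equations Operator
Theory {\bf 1} (1978) 364--399, 539--566.

\bibitem{Lan} H.~Langer: Factorization of operator pencils. Acta Sci. Math.
(Szeged) {\bf 38} (1976) 83--96.

\bibitem{LMM} H.~Langer, A.~Markus, V.~Matsaev: Linearization, factorization, and
the spectral compression of a self-adjoint analytic operator function under the
condition (VM). In: \emph{A Panorama of Modern Operator Theory and Related
Topics}, Springer, Basel, 2012.

\bibitem{LP} D.~Lenz, K.~Pankrashkin: New relations between discrete and
continuous transition operators on (metric) graphs. Integral Equations Operator
Theory {\bf 84} (2016) 151--181.

\bibitem{LlP} F.~Lled\'o, O.~Post: Eigenvalue bracketing for discrete and metric
graphs. J. Math. Anal. Appl. {\bf 348} (2008) 806--833.

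\bibitem{Ly} T.~Lyons: A simple criterion for transience of a reversible Markov
chain. Ann. Probab. {\bf 11} (1983) 393--402.

\bibitem{Mar} A.~S.~Markus: \emph{Introduction to the Spectral Theory of
Polynomial Operator Pencils}. Amer. Math. Soc., Providence, 1988.

\bibitem{P06} K.~Pankrashkin: Spectra of Schr\"odinger operators on equilateral
quantum graphs. Lett. Math. Phys. {\bf 77} (2006) 139--154. Statement numbers
refer to arXiv:math-ph/0512090.

\bibitem{P12} K.~Pankrashkin: Unitary dimension reduction for a class of
self-adjoint extensions with applications to graph-like structures. J. Math. Anal.
Appl. {\bf 396} (2012) 640--655.

\bibitem{P13} K.~Pankrashkin: An example of unitary equivalence between
self-adjoint extensions and their parameters. J. Funct. Anal. {\bf 265} (2013)
2910--2936.

\bibitem{VM} A.~I.~Virozub, V.~I.~Matsaev: The spectral properties of a certain
class of self-adjoint operator functions. Funct. Anal. Appl. {\bf 8} (1974) 1--9.

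\bibitem{You} R.~M.~Young: \emph{An Introduction to Nonharmonic Fourier Series}.
Academic Press, New York, 1980.

\end{thebibliography}

\end{document}
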